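\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\pa}{\partial}
\newcommand{\La}{\Lambda^\alpha}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title[Collapse and relaxation for 1D Eulerian dynamics]{Collapse and relaxation for 1D Eulerian dynamics with singular interaction forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the large time behavior of the periodic one-dimensional Euler-Poisson-Alignment system with singular alignment of order $0<\alpha<1$, for arbitrary smooth data with positive density. If the Poisson force is attractive, every solution converges to a stationary measure. For each initial density, all initial velocities but at most one, up to a constant, lead to the formation of Dirac masses in infinite time. The density then grows at the exact rate $t^{1/\alpha}$, and each Dirac mass is approached through the same profile, the ground state of the fractional Laplacian on an interval. If the force is repulsive, every solution converges to a uniform flock. For $\alpha>1/2$ this convergence holds with all derivatives and is faster than any power of $t$. We also show that the double exponential gradient bound of Kiselev and Tan is not optimal, which answers their question.
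\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of main results}

This paper concerns the large time behavior of the Euler-Poisson-Alignment (EPA) system on $\T=\R/\mathbb Z$,
\begin{align}
&\pa_t\rho+\pa_x(\rho u)=0,\label{eq:rho}\\
&\pa_tu+u\pa_xu=-\pa_x\phi+\int_\T\psi(x-y)\big(u(y,t)-u(x,t)\big)\rho(y,t)\,dy,
\qquad\pa_x^2\phi=k(\rho-1).\label{eq:u}
\end{align}
The Poisson force is \emph{attractive} for $k>0$ and \emph{repulsive} for $k<0$. The influence function is
\[
\psi(x)=\sum_{n\in\mathbb Z}K(x+n),\qquad K(z)=\frac{c_\alpha}{|z|^{1+\alpha}},\qquad 0<\alpha<1,
\]
where $c_\alpha$ is chosen so that $\La f(x)=\int_\R K(z)(f(x)-f(x+z))\,dz$ is the fractional Laplacian. We write $\psi_*=\min\psi>0$. The initial data are always assumed to satisfy
\begin{equation}\label{eq:data}
\rho_0,u_0\in C^\infty(\T),\qquad\rho_0>0,\qquad\int_\T\rho_0\,dx=1,\qquad\int_\T\rho_0u_0\,dx=0.
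\end{equation}
The last two conditions are normalizations, obtained by a rescaling and a Galilean transformation.

\subsection{Global regularity versus large time behavior}
System \eqref{eq:rho}-\eqref{eq:u} is a hydrodynamic model for agents that attract or repel each other and align their velocities by the Cucker-Smale rule \cite{CS}. When $\psi$ is bounded or absent, solutions can blow up in finite time \cite{ELT,CCTT}. The singularity of $\psi$ removes this possibility. This was proved for $k=0$ in \cite{DKRT,ST}, and for every $k$ by Kiselev and Tan \cite[Theorem 1.1]{KT}: \emph{all data \eqref{eq:data} generate a unique global smooth solution with positive density.}

The purpose of such a model is to predict the pattern that the group eventually forms. For $k=0$ the solution stays uniformly smooth and converges to a traveling profile \cite{ST}. For $k\neq0$, the estimates of \cite{KT} allow $\rho$ and $1/\rho$ to grow exponentially and $\pa_x\rho$ to grow double exponentially. They do not tell whether any growth takes place, or whether the solution converges. The optimality of the gradient bound is left as an open question in \cite[Remark 2.2]{KT}.

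The closest large time results that we know concern other regimes. The damped Euler-Poisson system is treated in \cite{CCZ,CKKT2}. Convergence to equilibrium for convex and Coulomb-quadratic potentials, with bounded or weakly singular weights, is proved in \cite{CCKT}. Mass concentration in infinite time is described in \cite{LLST} for smooth weights and no potential, where it occurs for data on the critical threshold. Here we treat arbitrary data \eqref{eq:data} and both signs of $k$.

\subsection{Attractive force: collapse in infinite time}
Let $k>0$. Let $\lambda_1$ be the first Dirichlet eigenvalue of $\La$ on $(-1,1)$, and put $R=(\lambda_1/k)^{1/\alpha}$. Denote by $\Phi$ the ground state on $(-R,R)$:
\begin{equation}\label{eq:Phi}
\La\Phi=k\Phi\ \text{ and }\ \Phi>0\ \text{ in }(-R,R),\qquad\Phi=0\ \text{ elsewhere},\qquad\int_\R\Phi\,dy=1.
\end{equation}
It is known that $\Phi$ is even, continuous, and comparable to $(R^2-y^2)_+^{\alpha/2}$; see \cite{Kw,RO}. In particular, $\Phi$ is not Lipschitz.

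Our main result shows that singular alignment only postpones the collapse to infinite time, and it describes how the collapse occurs.

\begin{theorem}[Collapse]\label{thm:att}
Let $0<\alpha<1$ and $k>0$, and let $(\rho,u)$ solve \eqref{eq:rho}-\eqref{eq:data}.
\begin{enumerate}
\item[(i)] There is an at most countable family of disjoint open arcs $I_i\subset\T$, with lengths $\ell_i$ and midpoints $x_i$, such that as $t\to\infty$,
\[
\rho(\cdot,t)\rightharpoonup\mathbf 1_{\T\setminus\bigcup_iI_i}\,dx+\sum_i\ell_i\,\delta_{x_i}\quad\text{as measures},\qquad\int_\T\rho u^2\,dx\to0.
\]
\item[(ii)] For each $\rho_0$, there is at most one $u_0$ for which the family is empty. The family is nonempty if $k\int\rho_0u_0^2\,dx<\int\rho_0|\pa_x\phi(\cdot,0)|^2dx$, and in particular if $u_0\equiv0$ and $\rho_0\not\equiv1$.
\item[(iii)] For each $i$, there are points $x_i(t)\to x_i$ such that
\[
t^{-1/\alpha}\rho\big(x_i(t)+t^{-1/\alpha}y,\,t\big)\rightharpoonup\ell_i\,\Phi(y)\qquad\text{weakly-$*$ in }L^\infty(\R).
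\]
\item[(iv)] If the family is nonempty, then
\[
c\,t^{1/\alpha}\le\|\rho(\cdot,t)\|_{L^\infty}\le C\,t^{1/\alpha}\quad\text{for }t\ge1,\qquad t^{-2/\alpha}\|\pa_x\rho(\cdot,t)\|_{L^\infty}\to\infty.
\]
\end{enumerate}
\end{theorem}

Thus the limit is obtained from the uniform state by sweeping the mass of each arc to its midpoint. All clusters have the same asymptotic shape and width, whatever their masses and whatever the data. Remark \ref{rem:single} gives explicit data that produce a single Dirac mass. Part (ii) can be compared with \cite{CKKT1}, where, without alignment, only a borderline set of data avoids blowup in finite time.

\subsection{Repulsive force: relaxation}
With repulsion, the initial density is forgotten entirely.

\begin{theorem}[Relaxation]\label{thm:rep}
Let $0<\alpha<1$ and $k<0$, and let $(\rho,u)$ solve \eqref{eq:rho}-\eqref{eq:data}.
\begin{enumerate}
\item[(i)] As $t\to\infty$, $\|\rho(\cdot,t)-1\|_{L^1}+\|u(\cdot,t)\|_{L^\infty}\to0$.
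\item[(ii)] If $\alpha>1/2$, then for all integers $n,p\ge0$,
\[
\|\rho(\cdot,t)-1\|_{C^n}+\|u(\cdot,t)\|_{C^n}\le C_{n,p}(1+t)^{-p}.
\]
\end{enumerate}
\end{theorem}

An exponential rate should not be expected. The linearization at $(1,0)$ has, at large frequency $\xi$, an eigenvalue close to $-|k||\xi|^{-\alpha}$.

\subsection{Gradient bounds and general three-zone interactions}
The last theorem answers the question in \cite[Remark 2.2]{KT}. It also covers the general three-zone system of \cite[Theorem 1.2]{KT}. In that system, $\psi$ is replaced by a weight $c\psi+\psi_L$ with a positive lower bound, where $c>0$ and $\psi_L$ is Lipschitz, and a $W^{2,\infty}$ interaction potential is added to the Newtonian one.

\begin{theorem}[Gradient bounds]\label{thm:grad}
Let $0<\alpha<1$. For the EPA system, and for the general three-zone system, every smooth solution with $\rho_0>0$ satisfies $\|\pa_x\rho(\cdot,t)\|_{L^\infty}\le Ce^{Ct}$. For the EPA system with $k<0$, it satisfies $\|\pa_x\rho(\cdot,t)\|_{L^\infty}\le C(1+t)^C$.
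\end{theorem}

The following table collects the results for the EPA system. The last row refers to nonexceptional data.

\begin{center}
{\def\arraystretch{1.4}\small
\begin{tabular}{|c|c|l|l|}
\hline
Force&Order&Large time behavior&Size of $\|\pa_x\rho\|_{L^\infty}$\\ \hline
None&$0<\alpha<1$&Traveling profile \cite{ST}&Bounded \cite{ST,KT}\\ \hline
Repulsive&$\frac12<\alpha<1$&Uniform flock, in $C^\infty$&Decays faster than any power\\ \cline{2-4}
&$0<\alpha\le\frac12$&Uniform flock, in $L^1\times L^\infty$&At most polynomial\\ \hline
Attractive&$0<\alpha<1$&Dirac masses, profile $\Phi$&Between $t^{2/\alpha}$ and $e^{Ct}$\\ \hline
\end{tabular}}
\end{center}

Two questions are not settled here. We do not prove uniform convergence of the density when $k<0$ and $\alpha\le1/2$, and we do not find the exact growth rate of $\pa_x\rho$ when $k>0$.

We work in mass coordinates (Section \ref{sec:mass}). There the alignment force is a time derivative. This structure goes back to \cite{CCTT} and is used in integrated form in \cite{LT1,Ga,LT2}. Section \ref{sec:att} treats attraction. The steady states form a continuum, so the energy alone does not select a limit. We introduce a nonlocal pressure, in the spirit of the multiplier in the sticky particle theory of \cite{NS}, and show that it equals, up to a bounded error, a function that accumulates the past action of the Poisson force. This prevents clusters from dissolving and determines their shape. Sections \ref{sec:rep} and \ref{sec:grad} use the modulus of continuity method of \cite{KNV}. We apply it to a primitive of $\rho$ and to $\log\rho$, whereas \cite{DKRT,KT} apply it to $\rho$.

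Unless stated otherwise, $c$ and $C$ are positive constants that may depend on $\alpha$, $k$ and the data, but not on time.

\section{The EPA system in mass coordinates}\label{sec:mass}

\subsection{Reformulation}
Let $X_0:\R\to\R$ solve $\rho_0(X_0)\pa_mX_0=1$, so that $X_0(m+1)=X_0(m)+1$. We translate the label $m$ so that $\int_0^1(X_0-m)\,dm=0$. Let $\pa_tX=u(X,t)$ with $X(\cdot,0)=X_0$, and set
\[
Y=X-m,\qquad v=u(X,t),\qquad J=\pa_mX=\frac1{\rho(X,t)}.
\]
These three functions are $1$-periodic in $m$. We write $\ip\cdot\cdot$ and $\|\cdot\|$ for the inner product and norm of $L^2((0,1),dm)$. Momentum is conserved, so $v$ and $Y$ have mean zero. Since $\pa_mY>-1$, we have $|Y|\le1$. The function $-\pa_x\phi(X,t)$ has mean zero and $m$-derivative $k(J-1)$, so it equals $kY$. Hence
\begin{equation}\label{eq:v}
\pa_tv=kY+Lv,\qquad Lf(m):=\int_0^1\psi\big(X(m)-X(m')\big)\big(f(m')-f(m)\big)\,dm'.
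\end{equation}
If $f$ is smooth, periodic and has mean zero, then $\psi\ge\psi_*$ gives
\begin{equation}\label{eq:coer}
\ip f{Lf}\le-\psi_*\|f\|^2,\qquad Lf\le-\psi_*\max f\quad\text{at a maximum point of }f.
\end{equation}

Let $\Psi$ be the odd $1$-periodic function with $\Psi'=-\psi$ on $(0,1)$. It is integrable, because
\[
\Psi(z)=\Psi_0(z)+O(1)\quad\text{for }0<|z|\le\tfrac12,\qquad\Psi_0(z):=\frac{c_\alpha}\alpha\,\frac{\sgn z}{|z|^\alpha}.
\]
Integration by parts gives $\pa_x(\Psi\star\rho)=\La\rho$. Define
\[
N(m)=N[X](m)=\int_0^1\Psi\big(X(m)-X(m-z)\big)\,dz=(\Psi\star\rho)(X(m)).
\]
Then $N$ has mean zero, $\pa_tN=Lv$ and $\pa_mN=LJ$. Therefore $w:=v-N$ has mean zero, and
\begin{equation}\label{eq:Yw}
\pa_tY=w+N,\qquad\pa_tw=kY.
\end{equation}
The derivative $F:=\pa_mw$ is the quantity $(\pa_xu-\La\rho)/\rho$ of \cite{DKRT,KT}, evaluated at $X$. It satisfies
\begin{equation}\label{eq:JF}
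\pa_tJ=F+LJ,\qquad\pa_tF=k(J-1).
\end{equation}

\subsection{A priori bounds}
The next lemma follows \cite[Section 2.1]{KT}, but keeps the upper and lower bounds on $F$ apart.

\begin{lemma}\label{lem:apriori}
If $k>0$, then $\rho\le C(1+t)^{1/\alpha}$ and $J+|F|\le Ce^{Ct}$. If $k<0$, then $\rho$, $J$ and $|F|$ are at most $C(1+t)^{2/\alpha}$.
\end{lemma}

\begin{proof}
Suppose $\rho$ has maximum $\rho_M\ge2$ at $x$. With $r=1/\rho_M$,
\[
\La\rho(x)\ge K(r)\int_{-r}^r\big(\rho_M-\rho(x+z)\big)\,dz\ge K(r)=c_\alpha\rho_M^{1+\alpha}.
\]
Since $(\pa_t+u\pa_x)\rho=-\rho\La\rho-\rho^2F$, this gives
\[
\max\rho(\cdot,t)\le C\Big(1+\sup_{s\le t}\|F_-(\cdot,s)\|_{L^\infty}\Big)^{1/\alpha}.
\]
By \eqref{eq:coer} and \eqref{eq:JF}, also $\frac d{dt}\max J\le\max F-\psi_*(\max J-1)$ for almost every $t$.

If $k>0$, then $F\ge-C-kt$ and $\frac d{dt}\max F\le k\max J$, and both bounds follow. If $k<0$, then $F\le C+|k|t$. This gives $J\le C(1+t)$, then $F\ge-C(1+t)^2$, and finally the bound on $\rho$.
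\end{proof}

\section{Attractive Poisson force}\label{sec:att}

In this section $k>0$, and we prove Theorem \ref{thm:att}.

\subsection{Energy and pressure}
The energy $\mathcal E=\frac12\|v\|^2-\frac k2\|Y\|^2$ is bounded below, and
\begin{equation}\label{eq:energy}
\frac{d\mathcal E}{dt}=\ip v{Lv}\le-\psi_*\|v\|^2.
\end{equation}
Let $\mathcal E_\infty$ be its limit. We first show that $Y$ is asymptotically equal to its own time average.

\begin{lemma}\label{lem:average}
As $t\to\infty$, we have $\|v\|\to0$ and $\|Y-w/(kt)\|\to0$.
\end{lemma}

\begin{proof}
By \eqref{eq:energy}, $\|v\|^2$ is bounded and integrable in time. Its derivative is at most $2k\|v\|\|Y\|\le C$. Hence $\|v\|\to0$, and $\|Y\|^2\to\beta:=-2\mathcal E_\infty/k$. By \eqref{eq:Yw},
\[
\frac d{dt}\ip wY=k\|Y\|^2+\|v\|^2-\ip Nv,\qquad\frac d{dt}\|w\|^2=2k\ip wY.
\]
If $\Psi_1$ is a periodic primitive of $\Psi$, then $\ip Nv$ is the time derivative of the bounded quantity $\frac12\int_0^1\int_0^1\Psi_1(X(m)-X(m'))\,dm\,dm'$. Consequently $\ip wY=k\beta t+o(t)$ and $\|w\|^2=k^2\beta t^2+o(t^2)$. Thus $\|Y-w/(kt)\|^2\to\beta-2\beta+\beta=0$.
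\end{proof}

Let $h(\cdot,t)$ be the periodic function with $\pa_mh=w$ and $\min_mh=0$. By \eqref{eq:JF}, with $F_0=F(\cdot,0)$,
\begin{equation}\label{eq:hmm}
-\pa_m^2h=kt-F_0-k\int_0^tJ\,ds.
\end{equation}
Define the \emph{pressure} across the label $m$ by
\[
\Pi(m,t)=\iint_{\substack{m'<m<m''\\X(m'')-X(m')<1/2}}\Psi_0\big(X(m'')-X(m')\big)\,dm'dm''\ \ge0.
\]

\begin{lemma}\label{lem:pressure}
For all $t\ge0$, we have $\|\Pi-h\|_{L^\infty}\le C$ and $\int_0^1hJ\,dm\le C$.
\end{lemma}

\begin{proof}
The labels $m'$ with $|X(m)-X(m')|<1/2$ form one full period. Hence
\[
\pa_m\Pi=-\int_{|X(m)-X(m')|<1/2}\Psi_0\big(X(m)-X(m')\big)\,dm'=-N+O(1)=w-v+O(1).
\]
Since $\|v\|$ is bounded, so is the oscillation of $\Pi-h$ in $m$. By Fubini's theorem and periodicity, writing $A=X(m'')-X(m')$,
\[
\int_0^1\Pi J\,dm=\int_0^1\int_{0<A<1/2}A\,\Psi_0(A)\,dm''dm'\le\frac{c_\alpha}\alpha.
\]
As $\int_0^1J\,dm=1$, we get $0\le\min\Pi\le c_\alpha/\alpha$. Together with $\min h=0$ this proves the first bound, and the second follows.
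\end{proof}

\subsection{Convergence to a steady state}
The maps $X(\cdot,t)$ are increasing and $|Y|\le1$. By Helly's theorem, $\{Y(\cdot,t)\}$ is precompact in $L^2$. Let $Y^*$ be the limit along a sequence $t_n\to\infty$, and let $X^*=m+Y^*$. By Lemma \ref{lem:average}, $h(\cdot,t_n)/(kt_n)$ converges uniformly to the periodic Lipschitz function $h^*$ with $\pa_mh^*=Y^*$ and $\min h^*=0$. The probability measures $J(\cdot,t_n)\,dm$ on $\T$ converge weakly to $dX^*$. Lemma \ref{lem:pressure} therefore gives $\int_\T h^*\,dX^*=0$.

Let $O^*=\{h^*>0\}\subset\R$, and let $(a,b)$ be one of its components. Then $X^*$ is constant on $(a,b)$, so $\pa_m^2h^*=-1$ there. Also $\pa_mh^*=0$ almost everywhere on $\{h^*=0\}$. We conclude that
\begin{equation}\label{eq:steady}
h^*=\tfrac12(m-a)(b-m)\ \text{ and }\ X^*=\tfrac{a+b}2\quad\text{on }(a,b),\qquad X^*=m\quad\text{a.e.\ outside }O^*.
\end{equation}
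In particular, $O^*$ determines $X^*$. The next lemma says that a cluster, once formed, persists.

\begin{lemma}[Persistence of clusters]\label{lem:persist}
Let $(a,b)$ be a component of $O^*$, let $\ell=b-a$, and let $0<\eta<\ell/8$. For all sufficiently large $t$,
\[
h(m,t)\ge\frac{kt}4(m-a-2\eta)(b-2\eta-m),\qquad a+2\eta\le m\le b-2\eta.
\]
\end{lemma}

\begin{proof}
Fix a large $n$. For $t\ge t_n$, let
\[
r(t)=\eta\Big(2-\frac{t_n}t\Big),\qquad I(t)=[a+r(t),\,b-r(t)],\qquad M(t)=\int_{I(t)}\Big(|F_0|+k\int_0^tJ\,ds\Big)dm.
\]
The intervals $I(t)$ decrease and have length at least $\ell/2$. By \eqref{eq:Yw} and Lemma \ref{lem:average}, the increasing functions $t_n^{-1}\int_0^{t_n}X\,ds$ converge to $X^*$ in $L^2$. Since $X^*$ is constant on $(a,b)$, they converge locally uniformly there. Thus $M(t_n)=o(t_n)$ as $n\to\infty$.

The Dirichlet Green function of $-\pa_m^2$ on an interval $[a',b']$, with one argument equal to $m$, is at most $(m-a')(b'-m)/(b'-a')$. Since $h\ge0$ at the ends of $I(s)$, \eqref{eq:hmm} shows that
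\begin{equation}\label{eq:parabola}
M(s)\le\frac{k\ell s}8\quad\Longrightarrow\quad h(m,s)\ge\frac{ks}4\big(m-a-r(s)\big)\big(b-r(s)-m\big)\quad\text{on }I(s).
\end{equation}
It suffices to prove that $M(t)<k\ell t/8$ for all $t\ge t_n$.

Suppose that $t>t_n$ is the first time of equality. Let $\varepsilon=\ell/32$. If $t_n\le s\le(1-\varepsilon)t$, then $r(t)-r(s)\ge\varepsilon\eta t_n/s$. By \eqref{eq:parabola}, $h(\cdot,s)\ge k\varepsilon\eta\ell t_n/16$ on $I(t)$. Lemma \ref{lem:pressure} gives
\[
\int_{I(t)}J(m,s)\,dm\le\frac{C'}{t_n},
\]
where $C'$ depends on $\eta$ and $\ell$ but not on $n$. For the remaining $s\in[t_n,t]$, this integral is at most $1$. Hence
\[
M(t)\le M(t_n)+kt\Big(\frac{C'}{t_n}+\frac\ell{32}\Big)<\frac{k\ell t}8
\]
if $n$ was chosen large enough. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:att}(i)]
Let $O^{**}$ be the open set associated with another limit point. Divide the inequality of Lemma \ref{lem:persist} by $kt$, pass to the limit along the second sequence, and let $\eta\to0$. This gives $O^*\subset O^{**}$, and by symmetry the two sets are equal. So there is only one limit point, and as $t\to\infty$,
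\begin{equation}\label{eq:limit}
Y\to Y^*\quad\text{in }L^2,\qquad\Pi/t\to kh^*\quad\text{uniformly}.
\end{equation}
The measure $\rho\,dx$ is the image of $dm$ under $X$. By \eqref{eq:steady}, it converges to the stated limit, where the arcs $I_i$ are the components of $O^*$ modulo $1$. Finally, $\int\rho u^2dx=\|v\|^2\to0$.
\end{proof}

\subsection{The exceptional velocity}

\begin{proof}[Proof of Theorem \ref{thm:att}(ii)]
By \eqref{eq:steady}, $\mathcal E_\infty=-\frac k{24}\sum_i\ell_i^3$. The inequality in (ii) says that $\mathcal E(0)<0$, so it forces the family to be nonempty.

Suppose that the family is empty. Then $Y\to0$ and $0\le\mathcal E\le\frac12\|v\|^2$. By \eqref{eq:energy}, both $\mathcal E(t)$ and $\int_t^\infty\|v\|^2ds$ are $O(e^{-2\psi_*t})$. Summing over unit time intervals, we get
\[
\|Y(\cdot,t)\|\le\int_t^\infty\|v\|\,ds\le Ce^{-\psi_*t}.
\]
Hence $w$ has a limit $w_\infty$ in $L^2$. For smooth periodic $g$,
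\[
\ip N{g(X)}=\frac12\iint_{\T^2}\Psi(x-y)\big(g(x)-g(y)\big)\rho(x)\rho(y)\,dx\,dy\to0,
\]
because the kernel is continuous on $\T^2$, its integral is zero, and $\rho\rightharpoonup1$. Since $N=v-w\to-w_\infty$ and $g(X)\to g$ in $L^2$, we get $w_\infty=0$.

Now take two such solutions $(Y,w)$ and $(\tilde Y,\tilde w)$ with the same $\rho_0$, hence the same $X_0$. For $m-1<m'<m$, the increments $A=X(m)-X(m')$ and $\tilde A=\tilde X(m)-\tilde X(m')$ lie in $(0,1)$, where $\Psi$ decreases. By \eqref{eq:Yw} and symmetrization,
\begin{align*}
\frac d{dt}\Big(\|w-\tilde w\|^2-k\|Y-\tilde Y\|^2\Big)&=-2k\ip{Y-\tilde Y}{N-\tilde N}\\
&=-k\int_0^1\int_{m-1}^m(A-\tilde A)\big(\Psi(A)-\Psi(\tilde A)\big)\,dm'dm\ge0.
\end{align*}
The differentiated quantity tends to zero as $t\to\infty$. At $t=0$ it equals $\int\rho_0|u_0-\tilde u_0|^2dx$. Therefore $u_0=\tilde u_0$.
\end{proof}

\subsection{The profile of a cluster}

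\begin{proof}[Proof of Theorem \ref{thm:att}(iii) and (iv)]
Fix a component $(a,b)$ of $O^*$, with length $\ell$ and midpoint $\bar m$. By monotonicity, $X(\bar m,t)\to\bar m$. Let
\[
Z(m,t)=t^{1/\alpha}\big(X(m,t)-X(\bar m,t)\big).
\]
Lemma \ref{lem:apriori} gives $\pa_mZ\ge c$ for $t\ge1$. By \eqref{eq:limit}, for every $m$,
\begin{equation}\label{eq:scaled}
\iint_{\substack{m'<m<m''\\X(m'')-X(m')<1/2}}\Psi_0\big(Z(m'')-Z(m')\big)\,dm'dm''\to kh^*(m).
\end{equation}
On the domain of integration $m''-m'<1$, and the integrand is at most $C(m''-m')^{-\alpha}$. So dominated convergence is available.

Along a subsequence of any sequence $t_n\to\infty$, $Z$ converges pointwise to a nondecreasing function $Z^*:\R\to[-\infty,\infty]$ with $Z^*(\bar m)=0$.

\smallskip\noindent\emph{Step 1: The set where $Z^*$ is finite.}
Let $b^*=\sup\{m:Z^*(m)<\infty\}\ge\bar m$. If $b^*<b$, the integrand in \eqref{eq:scaled} at $m=b^*$ tends to zero, although $h^*(b^*)>0$. If $b^*>b$, Fatou's lemma at $m=b$ gives $h^*(b)>0$, which is also false. So $b^*=b$. The same argument applies on the left. Thus $Z^*$ is finite on $(a,b)$ and infinite outside $[a,b]$.

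\smallskip\noindent\emph{Step 2: The limit equation.}
For $m\in(a,b)$, \eqref{eq:scaled} now becomes
\[
\int_a^m\int_m^b\Psi_0\big(Z^*(m'')-Z^*(m')\big)\,dm''dm'=\frac k2(m-a)(b-m).
\]
Differentiating, we find
\begin{equation}\label{eq:profile}
\int_a^b\Psi_0\big(Z^*(m)-Z^*(m')\big)\,dm'=k(m-\bar m)\qquad\text{for a.e. }m\in(a,b).
\end{equation}

\smallskip\noindent\emph{Step 3: Identification.}
Define $\zeta:(a,b)\to(-R,R)$ by $\ell\int_0^{\zeta(m)}\Phi\,dy=m-\bar m$. Then $\zeta'\ge c$. The function $\Psi_0\star\Phi$ is continuous and odd, and its distributional derivative is $\La\Phi$. By \eqref{eq:Phi}, it equals $k\int_0^y\Phi$ for $|y|<R$. This says that $\zeta$ also solves \eqref{eq:profile}.

Subtract the two equations, multiply by $g=\arctan(Z^*-\zeta)$, integrate and symmetrize. All integrals converge absolutely, and we obtain
\[
\iint_{a<m'<m<b}\Big[\Psi_0\big(Z^*(m)-Z^*(m')\big)-\Psi_0\big(\zeta(m)-\zeta(m')\big)\Big]\big(g(m)-g(m')\big)\,dm'dm=0.
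\]
Since $\Psi_0$ is strictly decreasing on $(0,\infty)$, the integrand is negative unless $g(m)=g(m')$. So $Z^*-\zeta$ is constant almost everywhere. As $Z^*$ is monotone, $\zeta$ is continuous, and both vanish at $\bar m$, we get $Z^*=\zeta$ on $(a,b)$. This limit does not depend on the subsequence.

\smallskip\noindent\emph{Step 4: Conclusion.}
For $f\in C_c(\R)$,
\[
\int_\R f(y)\,t^{-1/\alpha}\rho\big(X(\bar m,t)+t^{-1/\alpha}y,t\big)\,dy=\int_\R f(Z)\,dm\to\int_a^bf(\zeta)\,dm=\ell\int_\R f\Phi\,dy.
\]
The rescaled densities are bounded by Lemma \ref{lem:apriori}. This proves (iii) and both bounds on $\|\rho\|_{L^\infty}$. If $t^{-2/\alpha}\|\pa_x\rho\|_{L^\infty}$ were bounded along a sequence of times tending to infinity, then $\Phi$ would be Lipschitz, which it is not.
\end{proof}

\begin{remark}\label{rem:single}
Let $\rho_0=1-\varepsilon\cos2\pi x$ with $0<\varepsilon<1$, and let $u_0=0$. Then $\rho\rightharpoonup\delta_{1/2}$.

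Indeed, $Y$ and $w$ are odd in $m$. Initially they are positive multiples of $\sin2\pi X_0$, so both are at least $c\sin2\pi m$ on $[0,\frac12]$. Let $\underline Y=\delta\sin2\pi m$ and $\underline N=N[m+\underline Y]$. The function $\underline N$ is odd and periodic with derivative $O(\delta)$. So for small $\delta>0$, the functions $D=\underline Y-Y$ and $V=-\underline N-w$ are initially nonpositive on $[0,\frac12]$. On this interval,
\[
\pa_tV\le kD,\qquad\pa_tD=V+\int_{-1/2}^{1/2}\bar\psi(m,m')\big(D(m')-D(m)\big)\,dm',
\]
where $\bar\psi(m,m')=\int_0^1\psi(X^s(m)-X^s(m'))\,ds$ and $X^s=X+sD$. Each $X^s$ is odd and preserves $[0,\frac12]$, so $\bar\psi(m,m')\ge\bar\psi(m,-m')$ for $m,m'\in(0,\frac12)$. Since $D$ is odd, the integral is nonpositive at a positive maximum of $D$ over $[0,\frac12]$. Gronwall's inequality for $\max D_++\max V_+$ gives $D\le0$ for all time. Thus $\pa_mh^*>0$ on $(0,\frac12)$, and $(0,1)$ is a component of $O^*$.
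\end{remark}

\section{Repulsive Poisson force}\label{sec:rep}

In this section $k<0$, and we prove Theorem \ref{thm:rep}. Let $j=J-1$ and
\[
H_n=\|\pa_m^nF\|^2+|k|\,\|\pa_m^nj\|^2.
\]
By \eqref{eq:JF}, for every $n\ge0$,
\begin{equation}\label{eq:Hn}
\frac{dH_n}{dt}=2|k|\,\ip{\pa_m^nj}{\pa_m^nLj}.
\end{equation}

\subsection{Flocking}
By \eqref{eq:Hn} and \eqref{eq:coer}, $H_0$ is nonincreasing and $\|j\|^2$ is integrable in time. Since $\frac d{dt}\|j\|^2\le2\|j\|\|F\|\le C$, we get $\|j\|\to0$. Hence $\|\rho-1\|_{L^1}=\int_0^1|j|\,dm\to0$ and $\|Y\|_{L^\infty}\to0$. By \eqref{eq:v} and \eqref{eq:coer},
\[
\frac d{dt}\|v\|_{L^\infty}\le-\psi_*\|v\|_{L^\infty}+|k|\|Y\|_{L^\infty}\quad\text{for a.e. }t,
\]
so $\|v\|_{L^\infty}\to0$. This proves part (i). The bound on $H_0$ also gives a constant $C_0$ with
\begin{equation}\label{eq:wholder}
|w(m_1,t)-w(m_2,t)|\le C_0|m_1-m_2|^{1/2}\qquad\text{for all }t\ge0.
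\end{equation}

\subsection{Uniform convergence of the density}
This is the only step that needs $\alpha>1/2$. We use a modulus of continuity with a jump at the origin that closes in finite time, a device taken from \cite{Ki}.

\begin{lemma}\label{lem:uniform}
If $1/2<\alpha<1$, then $\|\rho(\cdot,t)-1\|_{L^\infty}\to0$.
\end{lemma}

\begin{proof}
Define $\theta$ by $\theta(X(m,t),t)=-Y(m,t)$. Then $\pa_x\theta=\rho-1$, $\|\theta\|_{L^\infty}\to0$, and $\Psi\star\rho=\La\theta$. For two particles $x=X(m_1,t)>y=X(m_2,t)$ at distance $\xi=x-y$,
\begin{equation}\label{eq:pair}
\theta(x)-\theta(y)=m_1-m_2-\xi,\qquad\dot\xi=w(m_1)-w(m_2)+\La\theta(x)-\La\theta(y).
\end{equation}
Fix $\eta\in(0,\frac12)$ and let $\varepsilon=\alpha-\frac12$. For a small $\delta>0$, set
\[
\omega(\xi)=\eta\int_0^\xi\big(1-(s/\delta)^\varepsilon\big)_+\,ds,\qquad a_0=\omega(\delta/2)\le\delta.
\]
Let $T$ be any time such that $2\|\theta\|_{L^\infty}<a_0$ on $[T,\infty)$. Let $a(t)$ solve $\dot a=-\sqrt a$ with $a(T)=a_0$. It vanishes at $T'=T+2\sqrt{a_0}$. We claim that, if $\delta$ is small,
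\begin{equation}\label{eq:claim}
|\theta(x,t)-\theta(y,t)|<a(t)+\omega(|x-y|)\qquad\text{for }x,y\in\R,\quad T\le t<T'.
\end{equation}
This gives $\|\rho(\cdot,T')-1\|_{L^\infty}\le\eta$. Since $T$ is any large time, the lemma will follow.

The claim holds at $t=T$. Suppose it first fails at some $t<T'$. Then there are $x>y$ and $\sigma\in\{\pm1\}$ with $\sigma(\theta(x)-\theta(y))=a+\omega(\xi)$, and necessarily $\xi=x-y<\delta/2$. With $x_0=(x+y)/2$, consider the odd functions
\[
q(p)=\sigma\big(\theta(x_0+p)-\theta(x_0-p)\big),\qquad\bar q(p)=\big(a+\omega(2|p|)\big)\sgn p.
\]
We have $q\le\bar q$ on $(0,\infty)$, with equality at $\xi/2$. Since $K(p-\xi/2)\ge K(p+\xi/2)$ for $p>0$, it follows that $\La q(\xi/2)\ge\La\bar q(\xi/2)$. That is,
\begin{align*}
\sigma\big(\La\theta(x)-\La\theta(y)\big)\ge{}&\int_0^{\xi/2}K(z)\big[2\omega(\xi)-\omega(\xi+2z)-\omega(\xi-2z)\big]\,dz\\
&+\int_{\xi/2}^\infty K(z)\big[2a+2\omega(\xi)-\omega(2z+\xi)+\omega(2z-\xi)\big]\,dz.
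\end{align*}
The first bracket is at least $4z^2\eta\varepsilon\delta^{-\varepsilon}(2\xi)^{\varepsilon-1}$. The second is at least $2a$, because $\omega$ is subadditive. So the right side is at least
\[
c\big(\eta\delta^{-\varepsilon}\xi^{1/2}+a\xi^{-\alpha}\big)\ge c\,\eta\delta^{-\varepsilon}\max\{\xi,a\}^{1/2},\qquad c=c(\alpha).
\]
For $\xi<a$ we used $a\xi^{-\alpha}\ge a^{1/2-\varepsilon}$ and $a\le\delta$.

Choose $\delta$ so that $c\eta\delta^{-\varepsilon}\ge\sqrt3\,C_0+4$. Since $m_1-m_2\le3\max\{\xi,a\}$, \eqref{eq:wholder} and \eqref{eq:pair} give $\sigma\dot\xi\ge4\sqrt a$. Following the two particles,
\[
\frac d{dt}\Big[\sigma(m_1-m_2-\xi)-a-\omega(\xi)\Big]=-\big(1+\sigma\omega'(\xi)\big)\sigma\dot\xi+\sqrt a\le-\sqrt a<0.
\]
But the bracket vanishes at time $t$ and is negative just before. This contradiction proves \eqref{eq:claim}.
\end{proof}

\subsection{Higher derivatives and decay}

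\begin{lemma}\label{lem:high}
Let $0<\alpha<1$. If $\|j\|_{L^\infty}\to0$, then $H_n$ is bounded in time for every $n$.
\end{lemma}

\begin{proof}
We consider only times with $\|j\|_{L^\infty}\le\frac12$, and write $\pa=\pa_m$. Let
\[
\Delta_zj=j(m)-j(m-z),\qquad A_zj=\frac1z\int_{m-z}^mj,\qquad g_z=(1+A_zj)^{-1-\alpha}.
\]
Then $Lj=-\int_\R K(z)g_z\Delta_zj\,dz$ and $\pa A_zj=\Delta_zj/z$. Put $[f]^2=\int_\R K(z)\|\Delta_zf\|^2dz=2\|\Lambda^{\alpha/2}f\|^2$. Symmetrizing $\ip{\pa^{2n}j}{Lj}$ and integrating by parts, we get
\begin{equation}\label{eq:top}
\ip{\pa^nj}{\pa^nLj}=-\frac12\int_\R K(z)\ip{\Delta_z\pa^nj}{\pa^n(g_z\Delta_zj)}\,dz\le-c[\pa^nj]^2+C\int_\R K(z)\|R_z\|^2dz,
\end{equation}
where $R_z=\pa^n(g_z\Delta_zj)-g_z\Delta_z\pa^nj$. We show that the last integral is $o(1)[\pa^nj]^2$ as $t\to\infty$. Then $H_n$ is eventually nonincreasing, by \eqref{eq:Hn}.

For $n=1$, $|R_z|\le C|\Delta_zj|^2/|z|$. Let $P_q$ be the Littlewood-Paley projections. The characterization of the Besov space $\dot B^{(2+\alpha)/4}_{4,4}$ by differences gives
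\[
\int_\R\frac{\|\Delta_zj\|_{L^4}^4}{|z|^{3+\alpha}}\,dz\le C\sum_q2^{(2+\alpha)q}\|P_qj\|_{L^4}^4\le C\|j\|_{L^\infty}^2\sum_q2^{(2+\alpha)q}\|P_qj\|^2\le C\|j\|_{L^\infty}^2[\pa j]^2.
\]
So $H_1$ is bounded.

For $n\ge2$, the Moser commutator and composition estimates give
\[
\|R_z\|\le C\big(\|\pa g_z\|_{L^\infty}\|\Delta_z\pa^{n-1}j\|+\|\pa^ng_z\|\|\Delta_zj\|_{L^\infty}\big)\le C\|\Delta_zj\|_{L^\infty}\|\pa^nj\|.
\]
Here we used $\|\pa g_z\|_{L^\infty}\le C\|\Delta_zj\|_{L^\infty}/|z|$, $\|\Delta_z\pa^{n-1}j\|\le|z|\|\pa^nj\|$ and $\|\pa^ng_z\|\le C\|\pa^nj\|$. Since $H_1$ is bounded, $\|\Delta_zj\|_{L^\infty}^2\le C\min\{|z|,\|j\|_{L^\infty}^2\}$. As $\alpha<1$, we get $\int_\R K(z)\|\Delta_zj\|_{L^\infty}^2dz\to0$. Finally, $\|\pa^nj\|\le C[\pa^nj]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rep}(ii)]
By Lemmas \ref{lem:uniform} and \ref{lem:high}, $\rho$, $1/\rho$ and all $H_n$ are bounded. In particular,
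\[
\|N\|\le C\|\La\theta\|_{L^2(dx)}\le C\|\rho-1\|_{L^2(dx)}\le C\|j\|.
\]
So \eqref{eq:Yw} gives $\frac d{dt}\ip wY\ge\frac12\|w\|^2-C\|j\|^2$. For small $\nu>0$, the quantity $\mathcal H=H_0-\nu\ip wY$ is comparable to $H_0$ and satisfies
\[
\frac{d\mathcal H}{dt}\le-c\big(\|j\|^2+\|w\|^2\big).
\]
For any $n\ge2$, $\|F\|\le\|w\|^{1-1/n}\|\pa_m^nw\|^{1/n}\le C_n\|w\|^{1-1/n}$. Hence $\frac d{dt}\mathcal H\le-c_n\mathcal H^{n/(n-1)}$, and $H_0\le C_n(1+t)^{-(n-1)}$. By interpolation, all derivatives of $j$ and $F$ decay faster than any power of $t$. To return to the variable $x$, use $\pa_x=J^{-1}\pa_m$, $\rho-1=-j/J$, $\pa_xu=\rho F+\La\rho$ and $\int\rho u\,dx=0$.
\end{proof}

\section{Gradient bounds and general three-zone interactions}\label{sec:grad}

In \cite{KT}, the amplitude of the modulus of continuity must be small compared with $\min\rho$, and the gradient bound is exponential in the inverse of this amplitude. For $\log\rho$ we can use an amplitude that depends only on $\alpha$. This removes one exponential.

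\subsection{A modulus of continuity for the logarithm of the density}

\begin{lemma}\label{lem:log}
Let $0<\alpha<1$ and $Q\ge2$. Let $\rho,u$ be smooth and periodic on $[0,T]$, with $\pa_t\rho+\pa_x(\rho u)=0$ and $\pa_xu=\La\rho+G$. Assume that on $[0,T]$,
\begin{gather*}
Q^{-1}\le\rho\le Q,\qquad|G|\le Q,\qquad\|\pa_x\rho(\cdot,0)\|_{L^\infty}\le Q,\\
\|\pa_xG(\cdot,t)\|_{L^\infty}\le Q\Big(1+\sup_{t'\le t}\|\pa_x\rho(\cdot,t')\|_{L^\infty}\Big).
\end{gather*}
Then $|\pa_x\rho|\le Q^{C(\alpha)}$ on $[0,T]$.
\end{lemma}

\begin{proof}
All constants in this proof depend only on $\alpha$. Let $f=\log\rho$ and
\[
\omega(\xi)=\gamma\mu(B\xi),\qquad\mu(s)=\int_0^s\frac{dr}{1+r^{\alpha/2}+r}.
\]
Here $\gamma=\gamma(\alpha)\le\alpha/2$ will be small, and $B$ will be a large power of $Q$. The function $\mu$ is concave, with $\mu''(0+)=-\infty$, $s\mu'(s)\le\min\{s,1\}$, and $\frac12\log(1+s)\le\mu(s)\le\log(1+s)$.

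We claim that $|f(x,t)-f(y,t)|<\omega(|x-y|)$ for all $x\ne y$ in $\R$ and $t\le T$. This gives $|\pa_x\rho|\le QB$, as required.

Let $s_1=Q^{4/\gamma}$. If $B\xi\ge s_1$, then $\omega(\xi)>2\log Q$, so the inequality is automatic. By concavity, it holds at $t=0$ once $B>Q^2s_1$. Suppose that it fails later. Since $\omega''(0+)=-\infty$, there are a first time $t$ and points $x\neq y$ such that $f(x)-f(y)=\omega(\xi)$, where $\xi=|x-y|$; see \cite{KNV} or \cite[Lemma 2.2]{KT}. Put $s=B\xi<s_1$.

Up to time $t$ we have $|\pa_x\rho|\le QB$, so $|\pa_xG|\le2Q^2B$. Let $U=\Psi\star\rho$, so that $\pa_x(u-U)=G$. Since $(\pa_t+u\pa_x)f=-\La\rho-G$, following the particles through $x$ and $y$ gives
\begin{equation}\label{eq:break}
0\le\frac d{dt}\big[f(x)-f(y)-\omega(|x-y|)\big]\le-\mathcal D+\mathcal T+3Q^2\min\{s,1\},
\end{equation}
where
\[
\mathcal D=\La\rho(x)-\La\rho(y),\qquad\mathcal T=\omega'(\xi)\,|U(x)-U(y)|.
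\]
We will use that, for $r>0$ and $\gamma\le\alpha/2$,
\begin{equation}\label{eq:tail}
\int_\R K(z)\big((1+|z|/r)^\gamma-1\big)\,dz\le C\gamma r^{-\alpha}.
\end{equation}

\smallskip\noindent\emph{Step 1: Large $s$.}
Since $r\omega'(r)\le\gamma$, the modulus and the equality at $x,y$ imply that for all $p\in\R$,
\begin{equation}\label{eq:envelope}
\rho(y)\max\{1,|p-x|/\xi\}^{-\gamma}\le\rho(p)\le\rho(x)\max\{1,|p-y|/\xi\}^\gamma.
\end{equation}
Write
\[
\mathcal D=\int_\R\Big[K(p-x)\big(\rho(x)-\rho(p)\big)+K(p-y)\big(\rho(p)-\rho(y)\big)\Big]dp.
\]
For $p$ between $x$ and $y$, both differences are nonnegative and both kernels are at least $K(\xi)$. For other $p$, \eqref{eq:envelope} bounds the two differences below by $-\rho(x)((1+|z|/\xi)^\gamma-1)$, with $z=p-x$ and $z=p-y$ respectively. By \eqref{eq:tail},
\[
\mathcal D\ge\rho(x)\xi^{-\alpha}\big(c_\alpha(1-e^{-\omega(\xi)})-C\gamma\big).
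\]
Also, \eqref{eq:envelope} gives
\[
|U(x)-U(y)|\le\int_\R|\Psi_0(x-p)-\Psi_0(y-p)|\,\rho(p)\,dp\le C\rho(x)\xi^{1-\alpha}.
\]
Therefore, with $C_1$ independent of $\gamma$,
\[
\mathcal D-\mathcal T\ge\rho(x)\xi^{-\alpha}\Big(\frac{c_\alpha}2\min\{\gamma\mu(s),1\}-C_1\gamma\Big).
\]
Fix $s_0\ge1$ with $c_\alpha\mu(s_0)/2\ge C_1+1$, and require $\gamma\mu(s_0)\le1$. Then
\begin{equation}\label{eq:large}
\mathcal D-\mathcal T\ge\gamma\rho(x)B^\alpha s^{-\alpha}\qquad\text{if }s\ge s_0.
\end{equation}

\smallskip\noindent\emph{Step 2: Small $s$.}
Let $s\le s_0$, so that $\omega(\xi)\le1$. The modulus gives $|\rho(p+z)/\rho(p)-1|\le(1+B|z|)^\gamma-1$. By \eqref{eq:tail}, $|\La\rho|\le C\gamma B^\alpha\rho$ everywhere. Since $\pa_xU=\La\rho$, and $\rho\le\rho(x)$ between $x$ and $y$, we get $\mathcal T\le C\gamma^2\rho(x)B^\alpha s$.

Let $\lambda=e^{-\omega(\xi)}$ and $d(z)=\omega(\xi)-f(x+z)+f(y+z)\ge0$. Then
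\[
\mathcal D=(1-\lambda)\La\rho(x)+\int_\R K(z)\,\lambda\rho(x+z)\big(e^{d(z)}-1\big)\,dz.
\]
The first term is at least $-C\gamma^2\rho(x)B^\alpha s$. The integrand is nonnegative. For $|z|\le\xi/2$ we have $\lambda\rho(x+z)\ge e^{-2}\rho(x)$ and
\[
d(z)+d(-z)\ge2\omega(\xi)-\omega(\xi+2z)-\omega(\xi-2z)\ge c\gamma B^2s^{\alpha/2-1}z^2.
\]
So the integral is at least $c\gamma\rho(x)B^\alpha s^{1-\alpha/2}$. Fixing $\gamma$ small, we obtain
\begin{equation}\label{eq:small}
\mathcal D-\mathcal T\ge c\gamma\rho(x)B^\alpha s^{1-\alpha/2}\qquad\text{if }s\le s_0.
\end{equation}

\smallskip\noindent\emph{Step 3: Conclusion.}
By \eqref{eq:large} and \eqref{eq:small}, in all cases
\[
\mathcal D-\mathcal T\ge c\gamma Q^{-1}B^\alpha s_1^{-\alpha}\min\{s,1\}.
\]
This contradicts \eqref{eq:break} if $B$ is a large enough power of $Q$.
\end{proof}

\subsection{Application to the EPA and three-zone systems}

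\begin{proof}[Proof of Theorem \ref{thm:grad}]
For the EPA system, $G=\rho F$. By \eqref{eq:JF}, along particles,
\[
\pa_xG=F\pa_x\rho+\rho^2\pa_mF,\qquad\pa_mF=\pa_mF_0-k\int_0^t\frac{\pa_x\rho}{\rho^3}\,ds.
\]
By Lemma \ref{lem:apriori}, the hypotheses of Lemma \ref{lem:log} hold on $[0,T]$ with $Q=Ce^{CT}$ if $k>0$, and with $Q=C(1+T)^C$ if $k<0$. The case $k=0$ is included in what follows.

Consider the three-zone system with weight $c\psi+\psi_L$ and additional potential $W\in W^{2,\infty}(\T)$. Multiplying $\rho$ by a constant, we may take $c=1$; let $\bar\rho$ be the resulting mean density. It is shown in \cite[Section 3]{KT} that $F=(\pa_xu-\La\rho+\psi_L\star\rho)/\rho$ satisfies
\[
(\pa_t+u\pa_x)F=-\frac{k(\rho-\bar\rho)+W''\star\rho}\rho,
\]
and that $\rho$, $1/\rho$ and $|F|$ are at most $Ce^{Ct}$. The operator $\rho^{-1}\pa_x$ commutes with $\pa_t+u\pa_x$. Applied to the right side, it gives a function bounded by $Ce^{Ct}\|\pa_x\rho\|_{L^\infty}$. Integrating along particles, we see that $G=\rho F-\psi_L\star\rho$ satisfies the hypotheses of Lemma \ref{lem:log} with $Q=Ce^{CT}$.
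\end{proof}

\end{document}
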